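\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CUE}{\mathrm{CUE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Go}{\mathring{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Moments of twisted random circuits at exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the powers of $W=PU$, where $P$ is a fixed unitary matrix of size $N=2^n$ and $U$ is a random circuit of polynomially many (in $n$) nearest-neighbour Clifford gates and dyadic phase gates. We prove that joint moments of the entries of the matrices $W^k$ agree with those of the Circular Unitary Ensemble up to an error smaller than any power of $1/N$. The number of factors may be polynomial in $n$, and the times $k$ may be far larger than the Heisenberg time $N$. In particular, the spectral form factor equals $\min(k,N)$ to this accuracy at every individual time, and polynomially many queries to exponentially large powers do not distinguish $W$, up to a phase, from a Haar unitary. The proof combines a rigidity estimate with an expansion of the moments into derivatives of characters with respect to the twist $P$.
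\end{abstract}

\maketitle

\section{Introduction}

The Circular Unitary Ensemble (CUE) of Dyson \cite{Dys} is the standard model for one period of the evolution of a chaotic system without symmetries. A CUE matrix of size $N$ has $N^2$ parameters. The evolution of $n$ qubits, for which $N=2^n$, is assembled from a number of local operations that is only polynomial in $n$. A basic expectation of quantum chaos is that the iterates $W^k$ of such an evolution nevertheless behave like those of a CUE matrix, up to and beyond the Heisenberg time $k=N$ at which individual levels are resolved.

Ensembles assembled from simpler parts were studied in \cite{PZK,JMS}. Berkolaiko and Booton \cite{BB} considered a matrix of the Circular Orthogonal Ensemble multiplied, or \emph{twisted}, by a permutation with long cycles. They proved that $\E|\Tr W^k|^2=k+O(N^{-3})$ for fixed $k$. Thus an ensemble supported on a submanifold of $U(N)$ can reproduce CUE moments, and can do so unexpectedly accurately. They named the regime of $k$ growing with $N$ as the next challenge.

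In this paper we reach that regime for much smaller ensembles, namely twisted quantum circuits with $(\log N)^{O(1)}$ gates. We allow every time up to $\exp((\log N)^{O(1)})$, the error is smaller than any power of $1/N$, and the result covers all matrix entries of the powers as well as their traces.

Expanding $W^k$ into entries of $W$ is not practical at such times. We use characters instead. The moments in question involve only irreducible representations whose diagrams consist of few hooks. Their dimensions may be exponential in $N$, but their characters are of moderate size on matrices with a rigid spectrum. This allows us to show that random rotations of a suitable size average each such character to almost zero. The twist is essential for the rest of the argument: because the estimate holds for every $P$, we can differentiate it in $P$, and these derivatives recover all the moments.

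\section{Summary of the main results}

Consider $n$ qubits on a line, let $N=2^n$, and fix an integer $L\ge n$. Let $\mathcal S$ consist of the identity, the Hadamard gates, the gates $\operatorname{diag}(1,\pm i)$, and the CNOT gates on neighbouring qubits. These generate the Clifford group. We draw a \emph{random gate} as follows. With probability $1-L^{-12}$ it is a uniform element of $\mathcal S$. Otherwise it is the phase gate
\[
 \mathsf R_j=\operatorname{diag}\big(1,e^{2\pi i/2^j}\big)
\]
on a uniformly chosen qubit, with $j$ uniform in $\{1,\dots,2L+2\}$. A \emph{twisted circuit} is a matrix $W=PU$, where $P\in U(N)$ is fixed and $U$ is a product of independent random gates.

\begin{theorem}\label{thm:circuit}
There are absolute constants $c,C>0$ such that the following holds for all large $n$ and all $n\le L\le N^c$. Let $W$ be a twisted circuit with at least $L^C$ gates. Let $q\le L$, and let $k_1,\dots,k_q$ be integers with $|k_j|\le 2^L$ and $\sum_j k_j=0$. Then, in operator norm,
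\begin{equation}\label{eq:main}
 \Big\|\E\big[W^{k_1}\otimes\dots\otimes W^{k_q}\big]
 -\E_{\CUE}\big[W^{k_1}\otimes\dots\otimes W^{k_q}\big]\Big\|\le e^{-L^3}.
\end{equation}
\end{theorem}

The condition $\sum k_j=0$ removes the global phase. It can be dropped if $W$ is multiplied by an independent uniform phase, because the remaining moments then vanish in both ensembles.

Take $q=2$ and use the CUE value of the form factor \cite{DS}. We obtain
\begin{equation}\label{eq:sff}
 M_k(N):=\E\big|\Tr W^k\big|^2=\min(k,N)+O\big(N^2e^{-L^3}\big),
 \qquad 1\le k\le 2^L.
\end{equation}
No averaging over $k$ is involved. For $L=n^2$ the circuit has polynomial size, and \eqref{eq:sff} covers the whole ramp, the corner at $k=N$, and the plateau up to $k=N^{\log_2N}$. Theorem~\ref{thm:circuit} gives equally precise formulas for all products of up to $L$ traces, and for out-of-time-order correlators at the same times.

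The theorem follows from a statement that holds for every $N$. From now on $n=\lceil\log_2N\rceil$ and $\tau=N^{-1}\Tr$. An \emph{isotropic family} is a list $\cA$ of at most $N^3$ traceless Hermitian matrices of norm at most $2$, whose uniformly random element $A$ has the same law as $-A$ and satisfies
\begin{equation}\label{eq:iso}
 \E\,AXA=\tau(X)I-N^{-2}X\qquad\text{for all }X.
\end{equation}

\begin{example}
For qubits, take $\pm(1-N^{-2})^{1/2}\Sigma$, where $\Sigma$ runs over the Pauli strings other than $I$. For general $N$, take $(1-N^{-2})^{1/2}(\omega D+\bar\omega D^*)/\sqrt2$, where $\omega^4=1$ and $D$ runs over the $N^2-1$ nontrivial products of powers of the cyclic shift and the clock matrix.
\end{example}

\begin{definition}
A \emph{word} is a random matrix
\begin{equation}\label{eq:word}
 W=V_0\,e^{i\theta_1A_1}\,V_1\cdots e^{i\theta_TA_T}\,V_T,
\end{equation}
where the unitaries $V_j$ and the real angles $\theta_j$ are deterministic, and the $A_j$ are independent uniform elements of $\cA$. It has \emph{multiplicity} $D$ if each of the intervals $(2^{-j-1},2^{-j}]$, $1\le j\le 2L$, contains at least $D$ of the numbers $|\theta_1|,\dots,|\theta_T|$.
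\end{definition}

\begin{theorem}\label{thm:word}
There are absolute constants $c,C>0$ such that, for large $N$ and $n\le L\le N^c$, every word of multiplicity $L^C$ satisfies \eqref{eq:main} for the same $q$ and $k_j$ as in Theorem~\ref{thm:circuit}.
\end{theorem}

Thus any circuit acquires CUE moments once polynomially many random Pauli rotations of all dyadic sizes are inserted, in any places and in any order.

\begin{corollary}\label{cor}
Let $W$ be as in either theorem, multiplied by an independent uniform phase, and let $\varphi_1,\dots,\varphi_N$ be its eigenangles.
\begin{enumerate}
\item Let $q\le L/(4n)$, and let $f\colon(\mathbb R/2\pi\mathbb Z)^q\to[-1,1]$ be $2^{L/4}$-Lipschitz in each variable. Then the mean of $\sum_{a_1,\dots,a_q}f(\varphi_{a_1},\dots,\varphi_{a_q})$ is within $2^{-L/3}$ of its CUE value.
\item Consider a quantum algorithm that makes at most $L/2$ adaptive queries to the oracle $\sum_{|k|\le2^L}|k\rangle\langle k|\otimes W^k$ and is otherwise unrestricted. Its mean acceptance probability is within $2^{-L}$ of its CUE value.
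\end{enumerate}
\end{corollary}

With $L=n^2$, part (1) identifies all correlation functions at every resolution $N^{-D}$. This includes the mean spacing $N^{-1}$ and the scale $N^{-4/3}$ of the smallest gaps \cite{BAB}.

Our proof needs angles on all scales. It does not cover Clifford$+T$ circuits or circuits of Haar random gates. Nor does it cover circuits of the form $PUU^T$, which should reproduce the twisted orthogonal ensemble of \cite{BB}. The exponent $C$ that we obtain is large.

\subsection{Related results}

The closest results concern unitary designs \cite{BHH,HLT,CHH,Leone}. Baer and Haah \cite{BH} recently proved a constant spectral gap for random Pauli rotations and for brickwork circuits, so that $O(nk)$ steps give an approximate $k$-design. Such results control $M_k$ only when the size of the circuit exceeds $k$. This limitation is inherent, since the size of a $k$-design must grow almost linearly in $k$ \cite{BHH}. In Theorem~\ref{thm:circuit} the size is polynomial in the number of factors but only polylogarithmic in the times.

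For Floquet circuits, the ramp was obtained at fixed $k$ in the limit of large local dimension in \cite{CDC}, and in the thermodynamic limit for dual-unitary circuits in \cite{BKP}. The latter result was transferred to a static Hamiltonian in \cite{Ipp}. Those models are shallower than ours, but their limits do not reach the Heisenberg time. Numerical evidence for CUE statistics of doped Clifford circuits is given in \cite{Szo}. The density of states of sums of few random Pauli strings is studied in \cite{CDB}.

Several of our tools are borrowed. Computing trace moments by characters goes back to \cite{DS}. We follow resolvents along characteristics as in \cite{SW,AL}, and we use the resolvent chains developed for eigenstate thermalization in \cite{CES,CEH}. Imitating Gaussian noise by pseudorandom steps of geometrically decreasing size is an idea from \cite{Kane}. Appendix~\ref{app:hecke} uses Young's orthogonal form in the manner of \cite{OV,AS}.

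\subsection{Notation}

The letters $C,c$ denote absolute constants whose values may change, and $N$ is always large. We put
\[
 p=2L^{20},\qquad M=p^{60},
\]
and take the exponent in $L\le N^c$ so small that $nM\le N$.

For a unitary $W$ and $|z|<1$ we write
\begin{gather*}
 \sigma=1-|z|^2,\qquad G=(1-zW)^{-1},\qquad \Go=G-1,\qquad K=|G|^{1/2},\\
 R=G+G^*-1=\sigma GG^*,\qquad m=\tau(\Go),\qquad \cL=\log\det(1-zW).
\end{gather*}
The branch of $\cL$ vanishes at $z=0$, so that $z\cL'(z)=-Nm(z)$. Note that $\|G\|\le2/\sigma$. An \emph{observable} is a traceless Hermitian matrix of norm at most $2$.

For a weight $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$, let $\rho_\lambda$ be the irreducible representation of $U(N)$ on the space $\mathcal V_\lambda$. Its dimension is $d_\lambda$, its character is $\chi_\lambda$, and $\rho_\lambda'$ is the corresponding representation of the Lie algebra. These extend holomorphically to $GL_N(\C)$ and its Lie algebra.

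We will often use two operations that preserve the multiplicity of a word. One is the insertion of deterministic unitaries. The other is \emph{rotation}: if $W=SS'$ is split at any place, then $S^{-1}WS=S'S$ is again a word.

\section{Deriving the moments of twisted circuits}

\subsection{The effect of a single rotation}

Let $\sum_j\lambda_j=0$. By \eqref{eq:iso}, the average of $\rho_\lambda'(A)^2$ is the Casimir operator, which is the scalar
\[
 \kappa=\kappa_\lambda=\frac1N\sum_j\lambda_j(\lambda_j+N+1-2j).
\]
Hence, for any invertible $V$ and $V'$,
\begin{equation}\label{eq:onestep}
 \E\,\chi_\lambda(Ve^{itA}V')=\big(1-\kappa t^2/2\big)\,\chi_\lambda(VV')+\text{terms of order }t^4\text{ and higher}.
\end{equation}
If the higher terms could be ignored, rotations with $\kappa\sum\theta_j^2\gg1$ would average $\chi_\lambda$ to almost zero. Most of our work goes into controlling those terms for $t$ only slightly smaller than $\kappa^{-1/2}$.

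\subsection{Character expansion}

Let $\Lambda$ be the set of nonzero weights with
\[
 \sum_j\lambda_j=0,\qquad |\lambda_j|\le L2^L,\qquad \lambda_{L+1}\le L,\qquad\lambda_{N-L}\ge-L.
\]
The next lemma reduces all moments to these characters. Its proof is algebraic and is deferred to Appendix~\ref{app:hecke}.

\begin{lemma}\label{lem:expansion}
Let $F(W)$ be a matrix entry of the tensor product in \eqref{eq:main}. Then $F(W)-\E_{\CUE}F$ is a linear combination of the functions
\begin{equation}\label{eq:deriv}
 \partial_{t_1}\cdots\partial_{t_d}\,\chi_\lambda\big(e^{it_1Y_1}\cdots e^{it_dY_d}W\big)\Big|_{t=0},
\end{equation}
where $\lambda\in\Lambda$, $0\le d\le CL^4$, and the $Y_j$ are Hermitian of norm at most $1$. The absolute values of the coefficients sum to at most $e^{CL^5}$.
\end{lemma}

The characters in $\Lambda$ are controlled by the characteristic polynomial. Put
\[
 k_\lambda=\min\big(\kappa,\sqrt{N\kappa}\big),\qquad \mathbb D_\lambda=\{z\colon|z|\le1-1/(4k_\lambda)\}.
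\]

\begin{lemma}\label{lem:charbound}
Let $\lambda\in\Lambda$. Then $1/2\le\kappa\le8^L$ and $k_\lambda\le4^L$. If a matrix $V$ satisfies $1/2\le|\det V|\le2$ and
\[
 \big|\log|\det(1-zV^{\pm1})|\big|\le H\qquad\text{for }z\in\mathbb D_\lambda,
\]
then $|\chi_\lambda(V)|\le(CLNe^{2H})^{2L}$.
\end{lemma}

\begin{proof}
Let $l_j=\lambda_j+N-j$. Call the $l_j$ outside $[0,N-1]$ \emph{particles}, and call the integers of $[0,N-1]$ that are not among the $l_j$ \emph{holes}. There are equally many of each. By the definition of $\Lambda$, their number is between $1$ and $2L$. For a particle $u$ and a hole $v$, set
\[
 \alpha_u=\big|u-\tfrac{N-1}2\big|-\tfrac N2\ge\tfrac12,\qquad
 \beta_v=\tfrac N2-\big|v-\tfrac{N-1}2\big|\in\big[\tfrac12,\tfrac N2\big].
\]
Then
\[
 N\kappa=\sum_u\alpha_u(N+\alpha_u)+\sum_v\beta_v(N-\beta_v).
\]
This gives the bounds on $\kappa$ and $k_\lambda$, as well as $\alpha_u\le k_\lambda$ and $\beta_v\le2k_\lambda$.

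Let $c_{u,v}$ be the coefficient of $x^v$ in the reduction of $x^u$ modulo $\det(x-V)$. Weyl's formula gives $\chi_\lambda(V)=\det[c_{l_i,N-j}]$. The rows with $0\le l_i<N$ are unit vectors. Therefore $\chi_\lambda(V)=\pm\det[c_{u,v}]$, where $u$ runs over the particles and $v$ over the holes.

Let $e_b$ and $h_a$ be the elementary and complete symmetric functions of the eigenvalues. For $u\ge N$, the quotient of $x^u$ by $\det(x-V)$ is $\sum_{a\le u-N}h_ax^{u-N-a}$. Thus $c_{u,v}$ is a sum of at most $N$ terms $\pm h_ae_b$ with
\[
 a\le u-N,\qquad N-v\le b\le u-v.
\]
In each term $a\le k_\lambda$, and either $b\le3k_\lambda$ or $N-b\le2k_\lambda$. The numbers $h_a$ and $\pm e_b$ are Taylor coefficients of $\det(1-zV)^{-1}$ and $\det(1-zV)$, and $e_b(V)=\det V\cdot e_{N-b}(V^{-1})$. Cauchy's estimate on $\mathbb D_\lambda$ gives $|c_{u,v}|\le CNe^{2H}$. The case $u<0$ follows on replacing $(V,u,v)$ by $(V^{-1},N-1-u,N-1-v)$. Expanding the determinant finishes the proof.
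\end{proof}

\subsection{Rigidity of a word}

The analytic input is the following theorem, proved in Appendices~\ref{app:tools} and~\ref{app:flow}.

\begin{theorem}\label{thm:rigid}
Let $W$ be a word of multiplicity $nM$, and let $Q$ be a fixed observable. With probability at least $1-e^{-p/2}$, both statements below hold.
\begin{enumerate}
\item $W$ is \emph{rigid}: every unitary matrix within distance $N^{-4}$ of $W$ satisfies
\[
 |\cL(z)|\le CL^{13}\log(2/\sigma)\qquad\text{for all }|z|<1.
\]
\item For all $|z|<1$,
\begin{equation}\label{eq:eth}
 \|KQK\|\le p^5\max(\sigma,1/N)^{1/2}/\sigma.
\end{equation}
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:charbound}, a rigid matrix satisfies $|\chi_\lambda|\le e^{CL^{15}}$. It is important that this bound is much smaller than the reciprocal of the failure probability. To pass from real to complex angles, we use two elementary lemmas.

\begin{lemma}\label{lem:two}
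Let $f$ be holomorphic on the polydisc $\|t\|_\infty\le\rho$ in $\C^r$. Suppose that $|f|\le a$ at real points and $|f|\le ae^H$ everywhere, where $H\ge0$. Then $|f(t)|\le a\exp(CH\|t\|_\infty/\rho)$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
We may assume $0<\|t\|_\infty\le\rho/4$. Apply the two-constants theorem to
\[
 \zeta\mapsto f\big(\operatorname{Re}t+\zeta\rho\operatorname{Im}t/(2\|t\|_\infty)\big)
\]
on the upper half of the unit disc. At $\zeta=2i\|t\|_\infty/\rho$, the harmonic measure of the arc is $O(|\zeta|)$.
\end{proof}

\begin{lemma}\label{lem:pert}
Let $W$ be unitary and let $\|KZK\|\le1/2$ at the point $z$. Then
\[
 \big(1-z(1+Z)W\big)^{-1}=KHK\qquad\text{with }\|H\|\le2.
\]
Moreover, $\det(1-z(1+Z)W)=\exp(\cL+\ell)$, where $\ell=-\sum_{j\ge1}\Tr(Z\Go)^j/j$ satisfies $|\ell|\le N$.
\end{lemma}

\begin{proof}
We have $1-z(1+Z)W=(1-Z\Go)(1-zW)$. Write $G=KuK$ and $\Go=Ku'K$, where $\|u\|,\|u'\|\le1$. Then $H=u(1-KZKu')^{-1}$, and $\Tr(Z\Go)^j=\Tr(KZKu')^j$.
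\end{proof}

Fix $r=L^{18}$ places in a word $W$. For $\mathbf A\in\cA^r$ and $t\in\C^r$, let $W(\mathbf A,t)$ be the matrix obtained by inserting $e^{it_jA_j}$ in the $j$-th place.

\begin{lemma}\label{lem:complex}
Let $W$ have multiplicity $nM$ and let $\lambda\in\Lambda$. With probability at least $1-e^{-p/3}$,
\[
 |\chi_\lambda(W(\mathbf A,t))|\le e^{L^{16}}\qquad\text{for all }\mathbf A\in\cA^r\text{ and }\|t\|_\infty\le p^{-8}\kappa^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $S_j$ be the part of $W$ to the left of the $j$-th place. Then $W(\mathbf A,t)=(1+Z)W$, where
\[
 1+Z=\prod_je^{it_jS_jA_jS_j^{-1}}.
\]
Apply Theorem~\ref{thm:rigid}(2) to the rotated words $S_j^{-1}WS_j$ and to all $Q\in\cA$. This gives \eqref{eq:eth} for $W$ and all the matrices $S_jAS_j^{-1}$. Apply Theorem~\ref{thm:rigid}(1) to the words $W(\mathbf A,t)$, for all $\mathbf A$ and all $t$ in a grid of mesh $N^{-6}$ in $[-1,1]^r$. The total failure probability is at most $N^{Cr}e^{-p/2}\le e^{-p/3}$.

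Let $z\in\mathbb D_\lambda$, so that $\sigma\ge1/(4k_\lambda)$. The right side of \eqref{eq:eth} is then at most $Cp^5\sqrt\kappa$. For $\|t\|_\infty\le p^{-7}\kappa^{-1/2}$, expanding $Z$ to first order gives
\[
 \|KZK\|\le Cp^5\sqrt\kappa\,\|t\|_1+Ck_\lambda\|t\|_1^2\le1/2.
\]
By Lemma~\ref{lem:pert}, $\log\det(1-zW(\mathbf A,t))$ is holomorphic in this polydisc and bounded by $CL^{14}+N$. At real $t$ it is bounded by $CL^{14}$, by rigidity. Lemma~\ref{lem:two}, with $H=O(n)$, extends the bound $CL^{14}$ to $\|t\|_\infty\le p^{-8}\kappa^{-1/2}$.

The same bound holds for the inverse, because $W(\mathbf A,t)^{-1}=W(\mathbf A,\bar t)^*$. The determinant has modulus one, because the $A_j$ are traceless. Now apply Lemma~\ref{lem:charbound}.
\end{proof}

\subsection{Decay of the characters}

An exceptional word can have a character as large as $d_\lambda$, so a truncation is necessary. Let $\tilde\chi_\lambda$ equal $\chi_\lambda$ where $|\chi_\lambda|\le e^{L^{16}}$, and zero elsewhere.

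\begin{theorem}\label{thm:decay}
If $W$ has multiplicity $(n+1)M$ and $\lambda\in\Lambda$, then $|\E\,\tilde\chi_\lambda(W)|\le e^{-L^{18}}$.
\end{theorem}

\begin{proof}
Since $1/2\le\kappa\le8^L$, we can select $M$ rotations from a single dyadic interval such that
\[
 p/M\le\kappa\theta_j^2\le16p/M.
\]
Number them $1,\dots,M$. The other rotations form a word of multiplicity $nM$. Let $\mu_j$ be the law of $e^{i\theta_jA_j}$, and write
\[
 \mu_j=\gamma_j\delta_I+\nu_j,\qquad\gamma_j=1-\kappa\theta_j^2/2.
\]
The signed measure $\nu_j$ has total variation at most $2$. Expand the product of the $\mu_j$ from left to right, and stop as soon as $r=L^{18}$ factors $\nu_j$ have appeared:
\begin{equation}\label{eq:stop}
 \bigotimes_j\mu_j=\sum_{|J|<r}\ \bigotimes_{j\in J}\nu_j\bigotimes_{j\notin J}\gamma_j\delta_I
 +\sum_{|J|=r}\ \bigotimes_{j\in J}\nu_j\bigotimes_{\substack{j\notin J\\ j<\max J}}\gamma_j\delta_I\bigotimes_{j>\max J}\mu_j.
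\end{equation}
We integrate $\tilde\chi_\lambda$ against this identity and average over the other rotations.

Each term of the first sum contains at least $M/2$ factors $\gamma_j\le1-p/(2M)$. That sum therefore contributes at most $(2M)^re^{L^{16}-p/4}\le e^{-p/5}$.

Now fix $J$ with $|J|=r$. Apply Lemma~\ref{lem:complex} to the word in which the places $J$ are empty and the other places are filled as in \eqref{eq:stop}. The exceptional event contributes at most $2^re^{L^{16}-p/3}$. Outside it, $\tilde\chi_\lambda=\chi_\lambda$ at all the points that occur, and
\[
 f(t)=\E_{\mathbf A}\,\chi_\lambda(W(\mathbf A,t))
\]
is bounded by $e^{L^{16}}$ on the polydisc of radius $\rho=p^{-8}\kappa^{-1/2}$. By \eqref{eq:onestep}, integration against $\nu_j$ deletes from the Taylor series of $f$ all terms of degree less than $4$ in $t_j$, and evaluates the rest at $t_j=\theta_j$. Cauchy's estimate bounds the result by
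\[
 e^{L^{16}}\prod_{j\in J}2(\theta_j/\rho)^4\le e^{L^{16}}\big(Cp^{34}/M^2\big)^r.
\]
There are at most $M^r$ sets $J$. The second sum therefore contributes at most $e^{L^{16}}p^{-r}+e^{-p/5}$, and the theorem follows.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Choose $C$ so that $L^C\ge(n+1)M$, and let $\Omega$ be the event that $W$ is rigid. For one of the functions \eqref{eq:deriv}, put
\[
 g(t)=\E\Big[\mathbf 1_\Omega\,\chi_\lambda\big(e^{it_1Y_1}\cdots e^{it_dY_d}W\big)\Big].
\]
For complex $\|t\|_\infty\le2^{-5L}$, the twist is within $CL^42^{-5L}$ of the identity. On $\mathbb D_\lambda$ we have $\|G\|\le4^{L+1}$. So the twist changes the logarithms of the determinants in Lemma~\ref{lem:charbound} by $o(1)$. On $\Omega$ the character is therefore at most $e^{L^{16}}$ in absolute value, and so is $g(t)$.

For real $t$ the twisted matrix is again a word. Theorems~\ref{thm:rigid} and~\ref{thm:decay} give
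\[
 |g(t)|\le e^{-L^{18}}+e^{L^{16}-p/2}\le2e^{-L^{18}}.
\]
By Lemma~\ref{lem:two}, $|g|\le e^{-L^{18}/2}$ on a polydisc of radius $c2^{-5L}$. Hence
\[
 |\partial_{t_1}\cdots\partial_{t_d}g(0)|\le e^{CL^5-L^{18}/2}.
\]
Since $|F|\le1$, Lemma~\ref{lem:expansion} now yields
\[
 |\E F-\E_{\CUE}F|\le2\,\mathbb P(\Omega^c)+e^{CL^5-L^{18}/2}.
\]
Passing from entries to the operator norm costs a factor $N^q\le e^{L^2}$. This proves \eqref{eq:main}, in fact with the bound $e^{-L^{17}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Global phases do not affect \eqref{eq:main}. Modulo phases, the Clifford group has $2^{O(n^2)}$ elements. Each is a product of $O(n^2)$ Hadamard, $\operatorname{diag}(1,i)$ and CNOT gates \cite{AG}, and hence of $O(n^3)$ elements of $\mathcal S$. For the walk on a symmetric generating set $\mathcal S$ containing the identity, the absolute spectral gap is at least $c/(|\mathcal S|\operatorname{diam}^2)$ \cite{DSC}. Here this is at least $cn^{-7}$. A product of $L^{12}$ uniform elements of $\mathcal S$ is therefore within $e^{-L^4}$ of uniform in total variation.

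Cut the circuit into blocks of $2L^{12}+1$ gates. Say that a block has type $j$ if its middle gate was drawn as $\mathsf R_j$ and all its other gates were drawn from $\mathcal S$. This has probability at least $cL^{-13}$. Let $C_0$ be the exponent in Theorem~\ref{thm:word}. If $C$ is large, then outside an event of probability $e^{-L^4}$ there are $\lceil L^{C_0}\rceil$ blocks of every type. Select that many of each type, and condition on their positions, their middle gates, and all gates outside them.

At a total variation cost of $L^{C}e^{-L^4}$, each selected block becomes $\mathsf C\,\mathsf R_j\,\mathsf C'$ with independent uniform Clifford elements $\mathsf C,\mathsf C'$. Let $\mathsf Z$ be the Pauli matrix $\operatorname{diag}(1,-1)$ on the relevant qubit. Up to a phase, the block equals
\[
 \exp\big(-i\pi2^{-j}\,\mathsf C\mathsf Z\mathsf C^{-1}\big)\,\mathsf C\mathsf C'.
\]
The matrix $\mathsf C\mathsf Z\mathsf C^{-1}$ is a uniform signed Pauli string other than $\pm I$, and it is independent of $\mathsf C\mathsf C'$. Conditionally on the products $\mathsf C\mathsf C'$, the circuit is thus a word. A block of type $j$ supplies an angle of size in $(2^{1-j},2^{2-j}]$, so the word has multiplicity $L^{C_0}$. The bound $e^{-L^{17}}$ proved above completes the proof.
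\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (1), replace $f$ by its Fej\'er mean of order $2^L$ in each variable. This changes the sum by at most $CN^qL^22^{-3L/4}\le CL^22^{-L/2}$. What remains is a combination of at most $2^{(L+2)q}$ products of traces, with coefficients of modulus at most $1$. By \eqref{eq:main}, the mean of each product is within $N^qe^{-L^3}$ of its CUE value.

For (2), expand each query as $\sum_{k,a,b}(W^k)_{ab}\,|k\rangle\lang\!\!\!\phantom{k}$-controlled matrix units, that is, as
\[
 \sum_{k,a,b}(W^k)_{ab}\,|k\rangle\langle k|\otimes|a\rangle\langle b|.
\]
The acceptance probability becomes a combination of at most $2^{4L^2}$ products of at most $L$ entries of powers of $W$, with coefficients of modulus at most $1$. Apply \eqref{eq:main} to each product.
\end{proof}

\appendix

\section{Resolvent estimates}\label{app:tools}

Theorem~\ref{thm:rigid} will be proved by induction on a scale $s\in[1/N,1]$, which is a power of $2$. For an observable $Q$ and $b\ge2$, put
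\[
 y=\sqrt\sigma\,R^{1/2}QR^{1/2},\qquad x_b=\tau(|y|^b)/\sigma.
\]
The matrix $y$ is unitarily equivalent to $\sigma^{3/2}G^*QG$.

\begin{definition}
A unitary $W$ is \emph{$s$-flat} if $|m(z)|\le s/(n\sigma)$ whenever $\sigma\ge s$. The pair $(W,Q)$ is \emph{$s$-thermal} if $x_2\le n$ and $\|y\|\le np$ whenever $\sigma\ge p^5s$.
\end{definition}

Both conditions always hold for $s=1$. They are unchanged when $W$ is multiplied by a phase, and when $W$ and $Q$ are conjugated simultaneously.

\begin{lemma}\label{lem:conseq}
\textup{(a)} Let $W$ be unitary and within $N^{-4}$ of an $s$-flat matrix. Then, for all $z$,
\[
 |m|\le Cs/\sigma,\qquad|\cL|\le CNs\log(2/\sigma).
\]
For $\sigma\ge s/2$ we also have $\tau(R)\le C$, $\tau|G|\le Cn$, and $|zm'(z)|\le|z|^2/\sigma+C|z|$.

\textup{(b)} Let $(W,Q)$ be $s$-thermal. Then, for all $z$,
\[
 \|KQK\|\le Cn^2p\max(\sigma,p^5s)^{1/2}/\sigma.
\]
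For $\sigma\ge p^5s/2$ we also have $x_2\le Cn$ and $\|y\|\le Cnp$.
\end{lemma}

\begin{proof}
Fix the argument of $z$ and index the matrices by $\sigma$. At angular distance $d$ from the singularity, $R_\sigma$ is comparable to $\sigma/(\sigma^2+d^2)$, and $|G_\sigma|$ is comparable to $1/(\sigma+d)$. For $\sigma\le\sigma'$ and $\sigma_j=\min(2^j\sigma,1)$, it follows that
\begin{equation}\label{eq:harnack}
 R_\sigma\le C\frac{\sigma'}\sigma R_{\sigma'},\qquad
 |G_\sigma|\le C\frac{\sigma'}\sigma|G_{\sigma'}|,\qquad
 |G_\sigma|\le C\sum_jR_{\sigma_j}.
\end{equation}
The last sum stops when $\sigma_j$ reaches $1$.

(a) For $\sigma\ge s$ we have $|m|\le2s/(n\sigma)$, and hence $\tau(R)=1+2\operatorname{Re}m\le C$. For $\sigma\le s$, \eqref{eq:harnack} gives $\tau(R)\le Cs/\sigma$. Therefore
\[
 |zm'|=|\tau(G\Go)|\le|z|\,\tau(R)/\sigma\le C|z|s/\sigma^2.
\]
Radial integration gives the bound on $m$. Integrating once more and using $m(0)=0$ gives the bound on $\cL$. The bound on $\tau|G|$ follows from \eqref{eq:harnack}.

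The last estimate is trivial for $\sigma\ge1/4$, so assume $s\le1/2$. We have $|m|\le2/n$ on the circle $\sigma=s$ and $|m|\le C$ on the circle $\sigma=s/8$. The three circles theorem gives $|m|\le Cn^{-c}$ for $\sigma\ge s/4$. Cauchy's estimate then gives $|m'|\le Cn^{-c}/\sigma$ for $\sigma\ge s/2$, which suffices.

(b) All claims are trivial if $p^5s>1$. Otherwise, let first $\sigma\ge p^5s$. For $j\le l$, \eqref{eq:harnack} gives
\[
 \|R_{\sigma_j}^{1/2}QR_{\sigma_l}^{1/2}\|\le C(\sigma_l/\sigma_j)^{1/2}\,np/\sqrt{\sigma_l}=Cnp/\sqrt{\sigma_j}.
\]
The matrix $K$ is a bounded function of $W$ times $\sum_jR_{\sigma_j}^{1/2}$. Summing over $j$ and $l$ proves the bound on $\|KQK\|$. For smaller $\sigma$, all claims follow from the first two inequalities in \eqref{eq:harnack}, with $\sigma'=p^5s$.
\end{proof}

\section{Proof of the rigidity theorem}\label{app:flow}

Let $s_*$ be the power of $2$ with $n^3\sqrt p\le Ns_*<2n^3\sqrt p$. Let $\epsilon_h$ be the supremum, over words $W$ of multiplicity $hM$ and observables $Q$, of the probability that $W$ is not $2^{-h}$-flat or $(W,Q)$ is not $2^{-h}$-thermal. Then $\epsilon_0=0$. We will prove
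\begin{equation}\label{eq:rec}
 \epsilon_{h+1}\le N^C(\epsilon_h+e^{-p})\qquad\text{whenever }2^{-h}>s_*.
\end{equation}
The scale $s_*$ is reached in at most $n$ steps, with failure probability at most $e^{Cn^2-p}\le e^{-p/2}$. Lemma~\ref{lem:conseq} with $s=s_*$ then gives Theorem~\ref{thm:rigid}.

\subsection{Inserting the rotations one at a time}

Fix $s=2^{-h}$, a word $W$ of multiplicity $(h+1)M$, and an observable $Q$. Select $M$ rotations from each of a sequence of consecutive dyadic intervals. The sequence starts where $\theta^2\asymp n/M$ and ends where $\theta^2\asymp1/(NM)$. Its start is chosen so that the squares of the selected angles sum to at least $2n$. Number the selected angles so that $|\theta_1|\ge\dots\ge|\theta_J|$.

In each selected rotation, replace $A_j$ by $A_j\pm1/N$, with an independent fair sign. This only multiplies $W$ by a phase. By \eqref{eq:iso}, the new generators $B$ satisfy
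\begin{equation}\label{eq:iso2}
 \E\,BXB=\tau(X)I,\qquad\E|\tau(BX)|^2=N^{-2}\tau(XX^*).
\end{equation}

Let $W_j$ be the word with the selected rotations $j+1,\dots,J$ omitted. Up to a phase, it has multiplicity $hM$. If $S_j$ is the part of $W_{j-1}$ to the left of the $j$-th place, then
\[
 W_j=e^{i\theta_jB_j}W_{j-1},\qquad B_j=S_j(A_j\pm1/N)S_j^{-1}.
\]
Let $\mathcal F_j$ be generated by the unselected rotations and the first $j$ selected ones. Conditionally on $\mathcal F_{j-1}$, the matrix $B_j$ is symmetrically distributed and satisfies \eqref{eq:iso2}.

Let $\Omega_j\in\mathcal F_{j-1}$ be the following event. For $Q'=Q$, and for $Q'=S_jAS_j^{-1}$ with any $A\in\cA$,
\begin{itemize}
\item the pair $(W_{j-1},Q')$ is $s$-thermal;
\item the matrices $e^{itQ'}W_{j-1}$ are $s$-flat for all $t\in N^{-5}\mathbb Z\cap[-1,1]$.
\end{itemize}
Each of these conditions concerns a rotated word and a fixed observable, or a word with one more deterministic factor. Hence $\mathbb P(\Omega_j^c)\le N^C\epsilon_h$. On $\Omega_j$, Lemma~\ref{lem:conseq}(a) applies to $e^{itQ'}W_{j-1}$ for every real $|t|\le1$.

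Given a target point $z$ with $\sigma\ge s/2$, set
\[
 z_j=z\exp\Big(-\frac12\sum_{l>j}\theta_l^2\Big),\qquad\sigma_j=1-|z_j|^2.
\]
Every dyadic interval except the last is followed by $M$ rotations of comparable size. This, together with $\sigma\ge1/N$, gives
\begin{equation}\label{eq:sums}
 |z_0|\le e^{-n},\qquad\theta_j^2\le\frac{Cn}M\sigma_j,\qquad
 \sum_j\theta_j^2\Big(|z_{j-1}|+\frac1{n\sigma_{j-1}}\Big)\le C.
\end{equation}

Along the path $(W_j,z_j)$ we follow three functions $\phi=1+\xi^p$, where
\begin{equation}\label{eq:three}
 \xi=n^2\sigma|m|/s,\qquad\xi=x_2,\qquad\xi=x_p^{1/p}/p.
\end{equation}
The first is used for all targets with $\sigma\ge s/2$. The other two are used only for targets with $\sigma\ge p^5s/2$.

In the next two subsections we condition on $\mathcal F_{j-1}$, assume $\Omega_j$, and write $W,z,\sigma,B$ for $W_{j-1},z_{j-1},\sigma_{j-1},B_j$. For a function $f$ of $(W,z)$, put
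\[
 f(t)=f\big(e^{itB}W,\,ze^{t^2/2}\big),\qquad\cD f=\tfrac12\,\E f''(0).
\]

\subsection{The second-order term}

\begin{lemma}\label{lem:drift}
Each of the three functions satisfies $\cD\phi\le Cp\big(|z|+1/(n\sigma)\big)\phi$.
\end{lemma}

\begin{proof}
Write $\partial$ for the first derivative in $t$ at $0$. Direct differentiation and \eqref{eq:iso2} give
\begin{equation}\label{eq:gen}
 \partial G=iGB\Go,\qquad\partial R=i(GBR-RBG^*),\qquad\cD G=-m\,G\Go,\qquad\cD\sigma=-|z|^2.
\end{equation}

\emph{The first function.} We have $\cD m=-m\cdot zm'(z)$ and
\[
 \E|\partial m|^2=N^{-2}\tau|G\Go|^2\le CN^{-2}\sigma^{-3}.
\]
Therefore
\[
 \cD\xi^p\le p\,\xi^p\Big(|zm'|-\frac{|z|^2}\sigma\Big)+Cp^2\xi^{p-2}\frac{n^4}{(Ns)^2\sigma}.
\]
Lemma~\ref{lem:conseq}(a) and the inequality $(Ns)^2\ge n^6p$ give the claim.

\emph{Chains with one observable.} From now on $\sigma\ge p^5s/2$, so that $|m|\le Cp^{-5}$. By Lemmas~\ref{lem:conseq}(b) and~\ref{lem:pert}, the functions $\cL$ and $m$ of $e^{itQ}W$ are holomorphic for $|t|\le p^{-2}\sqrt\sigma$. On this disc they differ from their values at $t=0$ by at most $N$ and $C/\sigma$, respectively. For real $t$ they are bounded by $CNsn$ and $Cs/\sigma$. Lemma~\ref{lem:two}, with $H=O(n)$, extends the latter bounds to a disc $n$ times smaller.

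The derivatives of the two functions at $0$ are $-i\Tr(Q\Go)$ and $i\tau(QG\Go)$. Cauchy's estimate therefore gives
\[
 \sigma^{-1}|\tau(Q\Go)|+|\tau(QG\Go)|\le Cp^3s\,\sigma^{-3/2}\le Cp^{-2}\sigma^{-1/2}.
\]
Since $Q$ is traceless, $\tau(QR)=2\operatorname{Re}\tau(Q\Go)$. Also $GR=G\Go+R/\sigma$ and $R^2=GR+G^*R-R$. Setting $x_1:=p^{-2}$, we conclude that
\begin{equation}\label{eq:b1}
 |\tau(QH)|\le C\sigma^{-1/2}x_1\qquad\text{for }H\in\{GR,\ G^*R,\ GG^*,\ R^2\}.
\end{equation}

\emph{Longer chains.} Put $Q_a=Q(RQ)^{a-1}$. Each $H$ in \eqref{eq:b1} has the form $R^{1/2}H'R^{1/2}$ with $\|H'\|\le C/\sigma$. Hence
\[
 |\tau(Q_aH)|\le C\sigma^{-a/2}x_a\qquad\text{for }a\ge2,
\]
and \eqref{eq:b1} is the same bound for $a=1$. For even $b$ we have $x_b=\sigma^{b/2-1}\tau((RQ)^b)$, and
\[
 \cD\,\tau((RQ)^b)=b\,\tau(Q_b\,\cD R)+\frac b2\sum_{a=1}^{b-1}\E\,\tau\big(\partial R\,Q_a\,\partial R\,Q_{b-a}\big).
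\]
By \eqref{eq:gen}, $|\cD R|\le2|m|R/\sigma$. By \eqref{eq:iso2} and \eqref{eq:gen}, each expectation in the sum consists of four products $\pm\tau(Q_aH)\tau(Q_{b-a}\tilde H)$, with $H$ and $\tilde H$ as in \eqref{eq:b1}. Thus
\begin{equation}\label{eq:hier}
 \sigma\,\cD x_b\le\Big(2b|m|-\big(\tfrac b2-1\big)|z|^2\Big)x_b+Cb\sum_{a=1}^{b-1}x_ax_{b-a}.
\end{equation}

\emph{The second function.} For $b=2$, \eqref{eq:hier} gives $\sigma\cD x_2\le Cp^{-4}(1+x_2)$. Furthermore,
\[
 \partial x_2=2i\,\tau\big(B(RQRQG-G^*QRQR)\big),\qquad
 \tau|RQRQG|^2\le\tau(R)\|y\|^4\sigma^{-3}.
\]
Since $N\sigma\ge p^5$, this gives
\[
 \E(\partial x_2)^2\le C(np)^4N^{-2}\sigma^{-3}\le p^{-5}/\sigma.
\]
It follows that $\cD x_2^p\le Cp^{-3}\phi/\sigma$.

\emph{The third function.} Let $\beta=\max(x_p^{1/p},p/2)$. For $2\le a\le p$, H\"older's inequality gives
\[
 x_a\le x_2^{(p-a)/(p-2)}x_p^{(a-2)/(p-2)}.
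\]
Since $x_2\le Cn$, we get $x_ax_{p-a}\le Cn^2\beta^{p-2}$ for $2\le a\le p-2$, and $x_1x_{p-1}\le C\beta^{p-1}$. The last term of \eqref{eq:hier}, with $b=p$, is therefore at most $Cn^2\beta^p$.

If $\sigma\le1/2$, the first term of \eqref{eq:hier} is at most $-px_p/5$, which dominates whenever $\beta>p/2$. If $\sigma\ge1/2$, then $x_p\le C^p$ and $\beta=p/2$. In all cases $\sigma\cD x_p\le Cn^2(p/2)^p$. Dividing by $p^p$ proves the claim.
\end{proof}

\subsection{The remainder}

\begin{lemma}\label{lem:rem}
For every value of $B$, each function $\phi(t)$ extends holomorphically to the disc $|t|\le p^{-14}\sqrt\sigma$, and satisfies $|\phi(t)|\le C\phi(0)$ there.
\end{lemma}

\begin{proof}
Put $Z=e^{itB+t^2/2}-1=itB+O(|t|^2)$. Lemma~\ref{lem:conseq}(b) gives $\|KBK\|\le p^4/\sqrt\sigma$. Hence $\|KZK\|\le1/2$ for $|t|\le p^{-5}\sqrt\sigma$. On this disc, Lemma~\ref{lem:pert} gives $G(t)=KH(t)K$ with $\|H(t)\|\le2$. Also $\sigma(t)=1-|z|^2e^{t^2}=\sigma(1+O(p^{-10}))$. We continue complex conjugates by reflection, so that $G^*$ becomes $G(\bar t)^*$.

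The function $n^2\sigma(t)m(t)/s$ is at most $Cn^2$ for real $t$, and at most $Cn^2N$ on the whole disc. By Lemma~\ref{lem:two}, it is at most $Cn^2$ for $|t|\le p^{-6}\sqrt\sigma$.

When $\sigma\ge p^5s/2$, we have $\|KQK\|\le p^2/\sqrt\sigma$. The matrix $y(t)=\sigma(t)^{3/2}G(\bar t)^*QG(t)$ then satisfies
\[
 \|y(t)\|\le Cp^2,\qquad
 |\tau(y(t)^2)|/\sigma\le C\sigma^2\|KQK\|^2\,\|G\|\,\tau|G|\le p^5.
\]
By the Schwarz lemma, each of $n^2\sigma m/s$, $x_2$ and $y$ varies by at most $p^{-2}$ on the disc $|t|\le p^{-14}\sqrt\sigma$. For the third function, H\"older's inequality and $\sigma^{-1/p}\le2$ give
\[
 |x_p(t)|\le2\big(x_p^{1/p}+2p^{-2}\big)^p.
\]
In all three cases, therefore, $|\phi(t)|\le1+2(\xi+2p^{-2})^p\le C\phi(0)$.
\end{proof}

\subsection{Completing the induction}

The function $\E\phi(t)$ is even in $t$, because $B$ and $-B$ have the same law. By Lemmas~\ref{lem:drift} and~\ref{lem:rem} and Cauchy's estimate, on $\Omega_j$ we have
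\[
 \E\big[\phi(W_j,z_j)\mid\mathcal F_{j-1}\big]\le
 \Big(1+Cp\,\theta_j^2\Big(|z_{j-1}|+\frac1{n\sigma_{j-1}}\Big)+\frac{Cp^{56}\theta_j^4}{\sigma_{j-1}^2}\Big)\phi(W_{j-1},z_{j-1}).
\]
By \eqref{eq:sums} and $M=p^{60}$, the last term in the bracket is absorbed by the preceding one. Since $|z_0|\le1/N$, we have $\phi(W_0,z_0)\le C^p$ deterministically. Iterating and using \eqref{eq:sums}, we obtain
\[
 \E\big[\mathbf 1_{\Omega_1\cap\dots\cap\Omega_J}\,\phi(W_J,z)\big]\le e^{Cp}.
\]
By Markov's inequality, each $\xi$ in \eqref{eq:three} is at most an absolute constant, outside an event of probability $e^{-p}+JN^C\epsilon_h$. Thus, in the respective ranges of $\sigma$,
\[
 |m|\le\frac{Cs}{n^2\sigma},\qquad x_2\le C,\qquad\|y\|\le(N\sigma x_p)^{1/p}\le Cp.
\]
For $\sigma\ge1/N$, the quantities $m$, $x_2$ and $\|y\|$ are $N^5$-Lipschitz in $z$. Take a union bound over a grid of mesh $N^{-10}$, and recall that $J\le N^2$. We find that $W$ is $(s/2)$-flat and $(W,Q)$ is $(s/2)$-thermal, with the probability required in \eqref{eq:rec}. This completes the proof of Theorem~\ref{thm:rigid}.

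\section{Matrix entries as derivatives of characters}\label{app:hecke}

We prove Lemma~\ref{lem:expansion}. Put $\mathbf F(W)=W^{k_1}\otimes\dots\otimes W^{k_q}$. The Peter--Weyl expansion reads
\begin{equation}\label{eq:PW}
 \mathbf F(W)=\sum_\lambda\Tr_{\mathcal V_\lambda}\big[(\rho_\lambda(W)\otimes1)\Phi_\lambda\big],\qquad
 \Phi_\lambda=d_\lambda\int_{U(N)}\rho_\lambda(g)^*\otimes\mathbf F(g)\,dg.
\end{equation}
The term $\lambda=0$ is the CUE average.

\begin{lemma}
If $\lambda\ne0$ and $\Phi_\lambda\ne0$, then $\lambda\in\Lambda$. Moreover, $|\Lambda|\le e^{CL^2}$.
\end{lemma}

\begin{proof}
For $k\ge1$, Newton's identity gives $\Tr W^k=\sum_b(-1)^{b-1}b\,e_bh_{k-b}$. The entries of $W^k$ are derivatives of $\Tr W^k$ along left translations. They are therefore matrix coefficients of $\bigoplus_b\bigwedge^b\otimes\operatorname{Sym}^{k-b}$. Negative powers give the dual representations.

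By Pieri's rules, tensoring with a symmetric power or its dual produces weights that interlace the original one. Tensoring with an exterior power or its dual changes each entry by at most $1$. By induction on $q$, every weight that occurs satisfies $\lambda_{q+1}\le q$ and $\lambda_{N-q}\ge-q$. Clearly also $|\lambda_j|\le\sum_l|k_l|$ and $\sum_j\lambda_j=\sum_lk_l=0$.

A weight in $\Lambda$ is determined by its first $L$ and last $L$ entries, together with the multiplicities of the values $-L,\dots,L$ among the others. This gives the bound on $|\Lambda|$.
\end{proof}

Fix $\lambda\in\Lambda$. By Pieri's rule,
\[
 \mathcal V_\lambda\otimes(\C^N)^{\otimes q}=\bigoplus_\pi\mathcal V_\pi.
\]
Here $\pi=(\lambda=\lambda^0,\lambda^1,\dots,\lambda^q)$ runs over the paths that add one box at a time, and $\mathcal V_\pi$ is a copy of $\mathcal V_{\lambda^q}$. The weight $\lambda$ has at most $4L+1$ distinct entries. So there are at most $6L$ choices at each step, and at most $(6L)^L$ paths.

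Let $E_{ab}$ be the matrix units, and let $(i\,j)$ denote the transposition of two factors $\C^N$. Define
\[
 \Xi_j=\sum_{a,b}\rho_\lambda'(E_{ab})\otimes E_{ba}^{(j)},\qquad X_j=\Xi_j+\sum_{i<j}(i\,j).
\]
Up to a scalar, $2X_j$ is the difference of the Casimir operators after $j$ and after $j-1$ steps. Consequently $X_j$ acts on $\mathcal V_\pi$ as the content $c_j(\pi)=\lambda^j_a-a$, where $a$ is the row of the $j$-th box. Contents are integers of modulus at most $4^L$. The contents of two different boxes that can be added to the same weight differ by at least $2$.

Say that an operator has \emph{size} $(d,w)$ if it is a linear combination of products of permutations and at most $d$ factors $\Xi_j$, with coefficients whose absolute values sum to at most $w$.

\begin{lemma}\label{lem:size}
The operator $\Phi_\lambda$ has size $(CL^4,e^{CL^5})$.
\end{lemma}

\begin{proof}
The orthogonal projection onto $\mathcal V_\pi$ is
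\[
 \Pi_\pi=\prod_{j=1}^q\prod_c\frac{X_j-c}{c_j(\pi)-c},
\]
where $c$ runs over the contents of the other boxes that can be added to $\lambda^{j-1}$. It has size $(6L^2,e^{CL^3})$.

Suppose that the boxes $j$ and $j+1$ of $\pi$ can be added in the opposite order, giving a path $\pi'$. Put $s_j=(j\ j{+}1)$ and $\delta=c_{j+1}(\pi)-c_j(\pi)$, so that $|\delta|\ge2$. We have $X_{j+1}=s_jX_js_j+s_j$, and $s_j$ commutes with the other $X_i$. It follows that $s_j-1/\delta$ maps $\mathcal V_\pi$ into $\mathcal V_{\pi'}$. These two spaces are orthogonal and $s_j$ is unitary. Hence
\[
 (1-\delta^{-2})^{-1/2}\,\Pi_{\pi'}s_j\Pi_\pi
\]
is an equivariant isometry from $\mathcal V_\pi$ onto $\mathcal V_{\pi'}$. Any two paths with the same endpoint are joined by at most $q^2$ such exchanges. For each such pair we thus obtain an equivariant partial isometry $U_{\pi'\pi}$ from $\mathcal V_\pi$ onto $\mathcal V_{\pi'}$, of size $(CL^4,e^{CL^5})$.

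The function $\mathbf F$ is equivariant under conjugation, so $\Phi_\lambda$ commutes with the diagonal action of $U(N)$. By Schur's lemma,
\[
 \Phi_\lambda=\sum_{\pi,\pi'}a_{\pi'\pi}U_{\pi'\pi}.
\]
The terms are orthogonal in the Hilbert--Schmidt inner product, and $\|U_{\pi'\pi}\|_{\mathrm{HS}}^2=d_{\lambda^q}$. Since $\mathcal V_\lambda$ embeds in $\mathcal V_{\lambda^q}\otimes(\overline{\C^N})^{\otimes q}$, we have $d_{\lambda^q}\ge d_\lambda N^{-q}$. On the other hand, Parseval's identity gives $\|\Phi_\lambda\|_{\mathrm{HS}}^2\le d_\lambda N^q$. Therefore $|a_{\pi'\pi}|\le N^q$, and summing over pairs of paths proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Insert the expression from Lemma~\ref{lem:size} into \eqref{eq:PW}. Expand each $\Xi_j$ into its $N^2$ terms, and write each $E_{ab}$ as $Y+iY'$ with Hermitian $Y,Y'$ of norm at most $1$. This multiplies the total mass of the coefficients by at most $(2N^2)^{CL^4}\le e^{CL^5}$. Each entry of $\mathbf F-\E_{\CUE}\mathbf F$ becomes a combination of the functions
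\[
 \Tr\big[\rho_\lambda'(Y_1)\cdots\rho_\lambda'(Y_d)\,\rho_\lambda(W)\big],\qquad\lambda\in\Lambda.
\]
Up to a power of $i$, these are the derivatives \eqref{eq:deriv}.
\end{proof}

\end{document}
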